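\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sd}{sd}

\title{Shellability is NP-complete: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Goaoc, Pat\'ak,
Pat\'akov\'a, Tancer and Wagner that shellability of pure $d$-dimensional
simplicial complexes is NP-complete for every $d\ge2$. The reduction from
$3$-SAT is an explicit list of triangles of four kinds. One direction of the
proof writes down a shelling, and the other is a parity argument. The same
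construction also recovers the NP-hardness of $k$-decomposability.
\end{abstract}

\section{Introduction}

Let $K$ be a simplicial complex that is \emph{pure} of dimension $d$, meaning
that each of its maximal faces, or \emph{facets}, has dimension $d$. A
\emph{shelling} of $K$ lists the facets in such a way that each one after the
first meets the union of its predecessors in a pure $(d-1)$-dimensional
complex. If such a list exists, $K$ is \emph{shellable}. Thus a graph without
isolated vertices is shellable exactly when it is connected, while two
triangles with a single common vertex are not shellable.

Boundaries of simplicial polytopes are shellable~\cite{BM}, and shellings are a
standard way to determine the homotopy type of a complex or to show that it is
Cohen--Macaulay. The question of how hard it is to find them goes back at least
to Danaraj and Klee~\cite{DK}. It was answered some forty years later by Goaoc,
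Pat\'ak, Pat\'akov\'a, Tancer and Wagner~\cite{GPPTW}.

\subsection{Results}

The three results below are due to these authors. Our contribution is a simpler
proof.

\begin{theorem}\label{t:main}
The shellability problem for pure $2$-dimensional simplicial complexes is
\textup{NP}-complete.
\end{theorem}

\begin{remark}\label{r:np}
A complex is given by the list of its facets. A proposed shelling can be
verified in polynomial time, so only hardness needs a proof.
\end{remark}

Higher dimensions are reached by taking cones.

\begin{corollary}\label{c:cones}
For each $d\ge3$, the shellability problem is \textup{NP}-complete on pure
$d$-dimensional cones, and in particular on contractible pure $d$-dimensional
complexes.
\end{corollary}

\paragraph{Hardness of $k$-decomposability.}
Following Provan and Billera~\cite{PB}, call a pure $d$-dimensional complex
\emph{$k$-decomposable} if it is a simplex, or if it has a nonempty face
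$\sigma$ of dimension at most $k$ whose link and deletion are pure and
$k$-decomposable, of dimensions $d-|\sigma|$ and $d$ respectively.

\begin{theorem}\label{t:dec}
For all $d\ge2$ and $k\ge0$, recognizing the $k$-decomposable complexes among
the pure $d$-dimensional ones is \textup{NP}-hard. When $d\ge3$, the input may
be restricted to cones.
\end{theorem}

\subsection{Related Work and Our Approach}

The proof in~\cite{GPPTW} goes through collapsibility. It assembles a complex
from the modified Bing's houses of Malgouyres and Franc\'es~\cite{MF} and
Tancer~\cite{Tan}, and it returns to shellability by a theorem of
Hachimori~\cite{Hac} on second barycentric subdivisions.

The simplest earlier proof that we know is by Santamar\'{\i}a-Galvis and
Woodroofe~\cite{SW}, who work with shellings directly. They replace the houses
by smaller complexes, called turbines, with $13$, $26$ and $33$ triangles. They
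find shellings of these relative to suitable trees, and they combine the
relative shellings by a gluing lemma. In both proofs every variable has its own
$2$-sphere, and its truth value is the hemisphere containing the triangle that
closes up this sphere; see also the account in~\cite{Woo}. Pat\'ak and
Tancer~\cite{PT} proved hardness even for $3$-dimensional balls by a much more
elaborate construction, which we do not attempt to simplify.

\paragraph{Our approach.}
We keep the logical scheme of~\cite{GPPTW}: one literal of each variable is
chosen, the chosen literals release the clauses, and the clauses together
release the remaining literals. However, we need no houses, turbines or variable
spheres. A variable is a single vertex $x$ joined to two fixed vertices $p$
and $q$, and an occurrence of a literal is a cone with three triangles. The
truth value of $x$ records which of the edges $px$, $qx$ appears first. To see
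that this assignment satisfies the formula, we stop the shelling as soon as it
contains one of the $3$-cycles $pqx$, and we fill this cycle modulo~$2$. The
filling displays a true literal in every clause.

We use the familiar fact that an edge lying in two triangles cannot be new when
the second of them is added. This is also why Zeeman's dunce hat~\cite{Zee} is
not shellable, and it underlies the earlier gadgets. Viewing a shelling as a
process in which two edges of a triangle produce the third is close to the
viewpoint of Tancer and Tyomkyn~\cite{TT}. The only outside result in our proof
of Theorem~\ref{t:main} is the NP-hardness of $3$-SAT~\cite{GJ}.

\section{Background and Terminology}\label{s:back}

\paragraph{Shellings in dimension two.}
We write $ab$ for an edge and $abc$ for a triangle. Given an ordering
$\sigma_1,\dots,\sigma_N$ of the triangles of a pure $2$-dimensional complex
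$K$, let $K_t$ consist of $\sigma_1,\dots,\sigma_t$ and their faces, and let
$K_0$ be empty. By definition, the ordering is a shelling if and only if each
$\sigma_t$ with $t\ge2$ obeys one of two rules:
\begin{enumerate}[(S1)]
\item one edge of $\sigma_t$ is in $K_{t-1}$, and the opposite vertex is not;
\item at least two edges of $\sigma_t$ are in $K_{t-1}$.
\end{enumerate}

\paragraph{Cycles and boundaries.}
We work modulo $2$. A \emph{cycle} is a set of edges in which every vertex has
even degree. The \emph{boundary} $\partial A$ of a set $A$ of triangles is the
cycle formed by the edges that lie in an odd number of members of $A$. Addition
of sets means symmetric difference. The following lemma is standard.

\begin{lemma}\label{l:fill}
In a shelling, every cycle of $K_t$ is the boundary of a set of triangles of
$K_t$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t\le1$ being clear. Let $\gamma$ be a cycle
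of $K_t$. Under (S2), at most one edge of $K_t$ is new, that is, not in
$K_{t-1}$. Under (S1) there are two new edges, and they meet in a vertex that
lies on no other edge of $K_t$. In both cases $\gamma$ contains all of the new
edges or none of them. So $\gamma$ or $\gamma+\partial\{\sigma_t\}$ is a cycle
of $K_{t-1}$, and the induction hypothesis applies to it.
\end{proof}

\paragraph{Cones and subdivisions.}
The \emph{cone} over a pure complex is obtained by adding one new vertex to all
of its facets. This replaces each intersection in the definition of a shelling
by the cone over it, so a complex is shellable if and only if its cone is. A
\emph{subdivision} of $K$ is a triangulation of the same polyhedron in which
every simplex lies inside a simplex of $K$. We write $\sd K$ for the barycentric
subdivision. Subdivisions are needed only for Theorem~\ref{t:dec}.

\section{The Main Proposition and its Consequences}

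\begin{proposition}\label{p:main}
From a $3$-CNF formula $\phi$ one can compute, in polynomial time, a pure
$2$-dimensional complex $K_\phi$ such that
\begin{enumerate}[(i)]
\item if $\phi$ is satisfiable, then $K_\phi$ is shellable;
\item if $K_\phi$ is shellable, then $\phi$ is satisfiable;
\item more generally, if some subdivision of $K_\phi$ is shellable, then $\phi$
is satisfiable.
\end{enumerate}
\end{proposition}

The complex is defined in Section~\ref{s:con}. Part~(i) is proved in
Section~\ref{s:yes}, and parts (ii) and~(iii) in Section~\ref{s:no}.

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:cones}]
By (i) and (ii), the map $\phi\mapsto K_\phi$ reduces $3$-SAT to shellability in
dimension~$2$. Taking a cone $d-2$ times gives a reduction in dimension~$d$.
Membership in NP is Remark~\ref{r:np}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dec}]
The deduction is that of~\cite{GPPTW}, and it uses three known facts about pure
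complexes.
\begin{enumerate}[(a)]
\item The barycentric subdivision of a shellable complex is
$0$-decomposable~\cite{BW}.
\item The cone over a $0$-decomposable complex is
$0$-decomposable~\cite[Proposition~2.4]{PB}.
\item A $0$-decomposable complex is $k$-decomposable, and a $k$-decomposable
complex is shellable~\cite{PB}.
\end{enumerate}
Let $L$ be obtained from $\sd K_\phi$ by taking a cone $d-2$ times; it can be
computed in polynomial time. If $\phi$ is satisfiable, then $L$ is
$k$-decomposable by (i) and (a)--(c). If $L$ is $k$-decomposable, then $L$ is
shellable by~(c). Hence so is $\sd K_\phi$, and $\phi$ is satisfiable by~(iii).
\end{proof}

\section{Construction}\label{s:con}

\paragraph{Preparation of the formula.}
We may assume that the given formula has clauses $C_1,\dots,C_h$, where
$h\ge1$, and that no variable occurs twice in one clause. Take new variables
$y_0,\dots,y_h$ and replace the formula by
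\[
(\neg y_0)\wedge C_1\wedge(y_1)\wedge C_2\wedge(y_2)\wedge\dots\wedge
C_h\wedge(y_h).
\]
This does not affect satisfiability. From now on
$\phi=c_1\wedge\dots\wedge c_m$ denotes the new formula. It has two properties:
\begin{enumerate}[(F1)]
\item no variable occurs twice in one clause, or in two consecutive clauses;
\item $c_1$ has only negative literals, and $c_m$ has only positive literals.
\end{enumerate}

\paragraph{The complex.}
The vertices of $K_\phi$ are $p,q,z,r_0,\dots,r_m$ and the variables of $\phi$.
The \emph{pole} of a positive literal $x$ is $p$, and the pole of a negative
literal $\neg x$ is $q$. The complex consists of the following triangles and
their faces; see Figure~\ref{f:parts}.
\begin{itemize}
\item The \emph{base}: $pqr_0,\ pqr_1,\ \dots,\ pqr_m$.
\item For each clause $c_j$ and each literal of $c_j$, with variable $x$ and
pole $s$, a \emph{cap}:
\[ xsr_{j-1},\quad xsr_j,\quad xr_{j-1}r_j. \]
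\item The \emph{fan}: $zpr_0,\ zr_0r_1,\ \dots,\ zr_{m-1}r_m,\ zr_mq$.
\item For each variable $x$, a \emph{bridge}: $zpx,\ zqx$.
\end{itemize}
By (F1), an edge $xr_j$ belongs to at most one cap, so no triangle is listed
twice. The complex is pure and $2$-dimensional, and the list can be written down
in polynomial time. (If the original formula has $n$ variables, there are at
most $2n+18h+10$ triangles.)

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
  \coordinate (s) at (0,1.5);
  \coordinate (a) at (-1.6,-1.2);
  \coordinate (b) at (1.6,-1.2);
  \coordinate (x) at (0,-0.25);
  \filldraw[fill=black!8] (s)--(a)--(b)--cycle;
  \draw (x)--(a) (x)--(b);
  \draw[very thick] (x)--(s);
  \node[above] at (s) {$s$};
  \node[below] at (a) {$r_{j-1}$};
  \node[below] at (b) {$r_j$};
  \node[below] at (x) {$x$};
  \begin{scope}[xshift=6.5cm]
    \fill[black!8] (0,0)--(141:1.5)--(193:1.5)--(244:1.5)--(296:1.5)
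      --(347:1.5)--(39:1.5)--cycle;
    \draw (141:1.5)--(193:1.5)--(244:1.5)--(296:1.5)--(347:1.5)--(39:1.5);
    \draw[very thick] (141:1.5)--(90:1.5)--(39:1.5);
    \foreach \an/\lb in {90/x,141/p,193/r_0,244/r_1,296/r_2,347/r_3,39/q}{
      \draw (0,0)--(\an:1.5);
      \node at (\an:1.78) {$\lb$};
    }
    \node[circle,draw,fill=white,inner sep=1.5pt] at (0,0) {$z$};
  \end{scope}
\end{tikzpicture}
\caption{Left: a cap. Right: the fan for $m=3$ (shaded) and the bridge of a
variable $x$. The thick edges, which join a variable to a pole, represent
literals.}
\label{f:parts}
\end{figure}

\section{Satisfiability implies shellability}\label{s:yes}

We prove Proposition~\ref{p:main}(i). Fix a satisfying assignment and add the
triangles in five stages. A face is \emph{present} if it lies in a triangle that
has already been added.

\begin{enumerate}[(a)]
\item \emph{The base.} Start with $pqr_0$ and add the other triangles $pqr_j$
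by~(S1). Now all edges $pr_j$ and $qr_j$ are present.

\item \emph{The caps of the true literals.} Add these one cap at a time, each in
the order $xsr_{j-1}$, $xsr_j$, $xr_{j-1}r_j$. If $x$ is not yet present, the
first triangle obeys~(S1). Otherwise $x$ came with an earlier cap of the same
literal, so $xs$ is present and the first triangle obeys~(S2). The second
triangle obeys (S2) through $xs$ and $sr_j$, and the third through $xr_{j-1}$
and $xr_j$. Every clause has a true literal, so now all edges $r_{j-1}r_j$ are
present.

\item \emph{The fan.} The whole path $p,r_0,\dots,r_m,q$ is present. Add
$zpr_0$ by~(S1), and then the rest of the fan, in the listed order, by~(S2). Now
$zp$ and $zq$ are present.

\item \emph{The bridges.} For each variable $x$, let $s$ be the pole of its true
literal and $s'$ the other pole. As in~(b), either $x$ is not yet present or
$xs$ is present, so $zsx$ can be added by (S1) or~(S2). Then $zs'x$ obeys (S2)
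through $zs'$ and $zx$. Now all edges $px$ and $qx$ are present.

\item \emph{The caps of the false literals.} Add each in the same order as
in~(b). The edge $xs$ is already present, so all three triangles obey~(S2).
\end{enumerate}
This is a shelling of $K_\phi$. \qed

\section{Shellability implies satisfiability}\label{s:no}

We prove Proposition~\ref{p:main}(ii). Fix a shelling of $K_\phi$. Let $t$ be
the least index such that $K_t$ contains the cycle $\{pq,pw,qw\}$ for some
variable $w$. By Lemma~\ref{l:fill}, there is a set $A$ of triangles of $K_t$
with
\[ \partial A=\{pq,\,pw,\,qw\}. \]
So these three edges lie in an odd number of triangles of $A$, and every other
edge lies in an even number.

\paragraph{Analyzing the filling.}
We apply this parity condition to the edges in Table~\ref{tab:inc}, one row at a
time.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|}
\hline
 & edge & all triangles of $K_\phi$ that contain it\\
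\hline\hline
1 & $xr_j$ (if it is an edge) & two triangles of a single cap, by (F1)\\
2 & $px$ & $zpx$, and two triangles of each cap of the positive literal $x$\\
3 & $zp$ & $zpr_0$, and $zpx$ for every variable $x$\\
4 & $zr_j$ & two consecutive triangles of the fan\\
5 & $r_{j-1}r_j$ & $zr_{j-1}r_j$, and one triangle of each cap of $c_j$\\
6 & $pr_0$ & $zpr_0$ and $pqr_0$, by (F2)\\
  & $qr_m$ & $zr_mq$ and $pqr_m$, by (F2)\\
\hline
\end{tabular}
\caption{Incidences in $K_\phi$. Here $x$ is an arbitrary variable.}
\label{tab:inc}
\end{table}

\begin{enumerate}
\item The set $A$ contains all three triangles of a cap or none of them.
\item Therefore the caps contribute an even number of triangles of $A$ at $px$.
So $zpx\in A$ if and only if $x=w$.
\item Since $A$ contains exactly one triangle $zpx$, it contains $zpr_0$.
\item It follows that $A$ contains the whole fan.
\item Hence for every $j$, the set $A$ contains the cap of some literal $\ell_j$
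of $c_j$.
\item Since $A$ contains both ends of the fan, it contains $pqr_0$ and $pqr_m$.
\end{enumerate}

\paragraph{Reading off the assignment.}
Only one triangle is added at time $t$, so an edge that lies in two triangles of
$A$ already belongs to $K_{t-1}$. By step~6, this applies to $pq$. By step~5, it
applies to the edge joining the variable of $\ell_j$ to its pole, for every $j$.
If both $x$ and $\neg x$ occurred among $\ell_1,\dots,\ell_m$, then $K_{t-1}$
would contain $pq$, $px$ and $qx$, contrary to the choice of $t$. Thus some
assignment makes $\ell_1,\dots,\ell_m$ all true, and it satisfies $\phi$. \qed

\medskip
This completes the proof of Theorem~\ref{t:main}.

\paragraph{Subdivisions.}
It remains to prove Proposition~\ref{p:main}(iii). The argument above used only
that $\emptyset=K_0\subseteq K_1\subseteq\dots\subseteq K_N=K_\phi$ are
subcomplexes, that each step adds at most one triangle, and that every cycle of
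$K_t$ is a boundary in $K_t$. Given a shelling of a subdivision $K'$ of
$K_\phi$, let $K_t$ consist of the faces of $K_\phi$ that are completely covered
by $K'_t$. Each triangle of $K'$ lies in just one triangle of $K_\phi$, so each
step adds at most one triangle to $K_t$.

Let $\gamma$ be a cycle of $K_t$. By Lemma~\ref{l:fill}, its subdivision is the
boundary of a set $A'$ of triangles of $K'_t$. Consider a triangle $\tau$ of
$K_\phi$. An edge of $K'$ that passes through the interior of $\tau$ is not in
$\partial A'$ and lies in exactly two triangles of $K'$. The triangles
subdividing $\tau$ are connected through such edges, so $A'$ contains all of
them or none. Hence $A'$ subdivides a set $A$ of triangles of $K_t$, and
$\partial A=\gamma$. The proof of (ii) therefore applies. \qed

\end{document}
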